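\documentclass[11pt,a4paper,DIV=11,numbers=noenddot,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem,cite}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\kira}{\texttt{Kira\;3}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\smax}{s_{\mathrm{max}}}
\newcommand{\dmax}{d_{\mathrm{max}}}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\lm}{lm}

\title{Tree seeding: integral reduction with guaranteed seeds and optimal scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a seeding rule for integration-by-parts reductions and prove that it is sufficient.
The seeds fill a neighborhood of a tree which connects the target integrals to the origin of the index lattice.
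For every integral family with an invertible external Gram matrix, one fixed width works for all target sets, whatever their tensor rank and number of dots.
For non-vanishing targets, the number of equations is within a constant factor of the smallest sufficient set of integration-by-parts equations.
In particular, one integral of rank $s$ needs $O(s)$ seeds, as recently observed in examples with tube seeding.
A complete set of integrals needs a bounded number of seeds per target, which for the double pentagon lowers the growth from at least $s^8$ in \kira{} to $s^3$.
We also show that a single integral can be reduced in $O(\sqrt{s}\log^3 s)$ field operations.
The constants depend on the family and are not estimated here.
\end{abstract}

\tableofcontents

\section{Introduction}

Precision calculations in particle and gravitational-wave physics rely on the reduction of Feynman integrals to master integrals.
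The standard method evaluates integration-by-parts (IBP) identities~\cite{Tkachov,Chetyrkin} on a finite set of seeds and solves the resulting linear system~\cite{Laporta}.
Its cost depends strongly on the seeds.

\kira{}~\cite{Kira3} lowers the tensor rank of the seeds in subsectors, see also Refs.~\cite{Driesse,Blade,Bern}, and then selects the equations relevant for the targets.
Its authors point out that the truncation has to be tuned and that the selection is not minimal in general.
Other approaches use adaptive seeding sector by sector~\cite{SecRed}, syzygies~\cite{NeatIBP}, symbolic rules~\cite{LiteRed,Smith,Seedless,Feng}, or machine learning~\cite{vonHippel,Song,Zeng}.
The best scaling we know of is that of the \emph{tube seeding} of Berman, Charton, Luna, Wilhelm, and Zeng~\cite{Tube}.
They place the seeds along a zigzag path from the target to the master integrals, so that their number grows linearly with the rank, and they split large target sets into chunks.
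The strategy is derived by hand for the one-loop bubble and demonstrated numerically for the double pentagon.
For general families it is a heuristic, and Ref.~\cite{Tube} asks what the most efficient strategy is.

In this article we determine the smallest possible number of IBP equations up to a family-dependent factor, at any loop order and for any set of non-vanishing targets.
It is the length of a minimum spanning tree of the targets and the origin, and an explicit seeding rule with one parameter attains it.
For a single target this proves that a straight tube of fixed width always suffices.
The shape matters: we give a family in which all tubes of fixed width with a bounded number of axis-parallel pieces fail at high rank.
These results concern scaling.
We have not implemented the method and make no claim about runtimes at a given rank.

The proof builds on known tools.
The IBP system is holonomic, which is how Smirnov and Petukhov proved that there are finitely many master integrals~\cite{SmirnovPetukhov}.
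Holonomic systems have $b$-functions, which Oaku and Takayama use to truncate infinite linear systems~\cite{OakuTakayama,SST}.
Controlling several weights at once is an idea of Sabbah~\cite{Sabbah}, made constructive by Bahloul~\cite{Bahloul} with Gr\"obner fans~\cite{ACG}.
Moving a bounded set of monomials along a line is known as controlled reduction for nondegenerate toric hypersurfaces~\cite{CHK}, and contiguity relations are used to stratify the parameters of hypergeometric systems in Ref.~\cite{NakayamaTakayama}.
Our contribution is a version of this motion which needs only holonomicity and works at integer indices, and the matching bounds that follow from it.

We fix the notation in \cref{sec:prelim} and prove the results in \cref{sec:new}.
\Cref{sec:further} relates them to the setup of existing programs.
We discuss examples in \cref{sec:examples} and conclude in \cref{sec:conclusions}.

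\section{Preliminaries}
\label{sec:prelim}

We consider a family
\begin{equation}
  I_\nu=\int\Big(\prod_{i=1}^L\mathrm{d}^dk_i\Big)\,z^{-\nu},\qquad
  z^{-\nu}=\prod_{j=1}^N z_j^{-\nu_j},\qquad \nu\in\Z^N,
\end{equation}
with $L$ loop momenta $k_i$, $E$ independent external momenta $p_e$, and $N=L(L+1)/2+LE$.
The inverse propagators $z_j$, including the auxiliary ones, are affine coordinates on the space of the scalar products $k_i\cdot k_j$ and $k_i\cdot p_e$.
They may be massive, massless, or linear.
Throughout we assume that the Gram matrix $G_{ef}=p_e\cdot p_f$ is invertible.
Coefficients lie in the field $K$ generated over $\mathbb{Q}$ by $d$ and the constants defining the family.
These can be symbols or numbers, and we regard $K$ as a subfield of $\mathbb{C}$.

The sector of $\nu$ is the set of $j$ with $\nu_j>0$, and $t$ is its number of lines.
The rank $s$ is minus the sum of the negative indices.
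We denote by $\Lambda\subset\Z^N$ the union of the chosen top-level sectors and all their subsectors, so that $0\in\Lambda$.
Lengths and distances refer to the norm $\|x\|=\max_j|x_j|$.

There are $L(L+E)$ IBP operators $\frac{\partial}{\partial k_i}\cdot P$, where $P$ is a loop or external momentum.
With $\partial_j=\partial/\partial z_j$ they take the form
\begin{equation}
  O_a=c_a+\sum_{j=1}^N\Big(c_{aj0}+\sum_{k=1}^N c_{ajk}z_k\Big)\partial_j .
  \label{eq:ibp}
\end{equation}
The equation with \emph{seed} $\mu$ is $O_az^{-\mu}=0$, where each monomial $z^{-\nu}$ is read as the unknown $I_\nu$.
It has at most $N^2+1$ terms, all within distance $1$ of $\mu$.

Let $\mathcal V$ be the $K$-vector space spanned by the unknowns $I_\nu$, $\nu\in\Lambda$, modulo all equations with seeds in $\Lambda$.
It is finite-dimensional, see Ref.~\cite{SmirnovPetukhov} or \cref{lem:move} below.
We fix any set $\mathcal M\subset\Lambda$ whose integrals form a basis and call them master integrals.
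A set of equations \emph{reduces} $I_\nu$ if its span contains an expression $I_\nu-\sum_{m\in\mathcal M}c_mI_m$.
An integral is \emph{non-vanishing} if it is non-zero in $\mathcal V$.
Constants hidden in $O(\cdot)$ may depend on the family, $\Lambda$, and $\mathcal M$, but never on the targets.

For a finite non-empty set of targets $T\subset\Lambda$ we define
\begin{equation}
  \lambda(T)=\text{length of a minimum spanning tree of }T\cup\{0\}.
\end{equation}
Distinct lattice points have distance at least $1$, so $|T|\le\lambda(T)+1$.
We will also use the \emph{doubling bound}: if a tree of length $\ell$ contains a finite set of points, their minimum spanning tree has length at most $2\ell$.
To see this, walk around the tree and skip all other points.

For comparison we recall the truncation of \kira{}.
Unless it is overridden for a sector, the seeds satisfy
\begin{equation}
  s\le\max(1,\,t-l+1),
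  \label{eq:kira}
\end{equation}
where $l$ is chosen by the user~\cite{Kira3}.
The rank is distributed over all $N-t$ numerators of a sector.
At high rank the sectors with the fewest lines therefore contain most of the seeds.

\section{New results}
\label{sec:new}

\subsection{Improved seeding}

We state the seeding rule in \cref{sssec:tree}.
To prove it, we first obtain relations which lower one linear combination of the indices.
We then confine these relations to a bounded polytope, the \emph{window}, and finally move the window from the targets to the origin.

\subsubsection{Seeding along a tree}
\label{sssec:tree}

Given the targets $T$ and an integer width $w\ge1$, we construct the seeds $S_w(T)$ as follows:
\begin{enumerate}
  \item Divide $T$ into groups.
  Two targets are in the same group if they satisfy the same inequalities among $u\cdot\nu\ge n$, where $u\in\Z^N$, $n\in\Z$, and $\|u\|,|n|\le w$.
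  \item Connect each group by a minimum spanning tree with straight edges.
  \item Connect one member of each group to the origin by a straight edge.
  \item Take all points of $\Lambda$ within distance $w$ of an edge.
\end{enumerate}
Any choices in steps 2 and 3 are allowed.
For a single target $\nu$, the seeds form a straight tube around the segment $[0,\nu]$.

\begin{theorem}
\label{thm:seed}
There is a width $w_0$, depending only on the family, $\Lambda$, and $\mathcal M$, with the following property.
For every $w\ge w_0$ and every finite non-empty $T\subset\Lambda$, the IBP equations with seeds in $S_w(T)$ reduce all targets.
Moreover,
\begin{equation}
  |S_w(T)|\le C\,\big(1+\lambda(T)\big),
  \label{eq:upper}
\end{equation}
where $C$ depends only on $N$ and $w$.
\end{theorem}

\subsubsection{Lowering a linear combination of indices}

Let $A$ be the Weyl algebra of differential operators in $z$ with polynomial coefficients over $K$, and let $J=\sum_aO_aA$ be the right ideal generated by the IBP operators.
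The monomials $z^\alpha\partial^\beta$ form a basis of $A$ and act by
\begin{equation}
  z^\alpha\partial^\beta z^{-\mu}
  =(-1)^{|\beta|}\prod_{j=1}^N\mu_j(\mu_j+1)\cdots(\mu_j+\beta_j-1)\;z^{-(\mu+\beta-\alpha)}.
  \label{eq:action}
\end{equation}
We call $\beta-\alpha$ the \emph{shift} of the monomial.
The shifts of an operator are those of its monomials.

The coefficient in \cref{eq:action} vanishes if $\mu_j\le0<\mu_j+\beta_j$ for some $j$.
Hence no operator creates a new line, and starting from $\mu\in\Lambda$ we never leave $\Lambda$.
For $R=\sum_aO_aQ_a\in J$ we have
\begin{equation}
  Rz^{-\mu}=\sum_aO_a\big(Q_az^{-\mu}\big).
  \label{eq:local}
\end{equation}
For $\mu\in\Lambda$, the relation $Rz^{-\mu}=0$ is therefore a combination of IBP equations with seeds in $\Lambda$.
Their distance from $\mu$ is bounded by the largest norm of a shift of the $Q_a$, which does not depend on $\mu$.

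For $u\in\Z^N$ let $\vartheta_u=-\sum_ju_jz_j\partial_j$, so that $\vartheta_uz^{-\mu}=(u\cdot\mu)z^{-\mu}$.

\begin{lemma}
\label{lem:b}
For every non-zero $u\in\Z^N$ there are a monic polynomial $b_u$ over $K$ and an operator $b_u(\vartheta_u)+P'\in J$ such that $u\cdot\delta<0$ for all shifts $\delta$ of $P'$.
\end{lemma}

\begin{proof}
An ideal is holonomic if the principal symbols of its elements have a common zero set of dimension at most $N$ in the cotangent space $\mathbb{C}^{2N}$.
We first check this for $J$, cf.\ Ref.~\cite{SmirnovPetukhov}.
The quantities
\begin{equation}
  V_{ie}=k_i\cdot p_e,\qquad Y_{ij}=k_i\cdot k_j-(VG^{-1}V^T)_{ij}
\end{equation}
are related to $z$ by a polynomial change of coordinates with polynomial inverse.
The symmetric matrix $Y$ is the Gram matrix of the loop momenta transverse to the $p_e$.
Thus
\begin{equation}
  p_e\cdot\frac{\partial}{\partial k_i}=\sum_fG_{ef}\frac{\partial}{\partial V_{if}},\qquad
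  k_j\cdot\frac{\partial}{\partial k_i}=\sum_eV_{je}\frac{\partial}{\partial V_{ie}}
  +\sum_n(1+\delta_{in})Y_{jn}\frac{\partial}{\partial Y_{in}}.
\end{equation}
On the common zero set, the first operators force the variables conjugate to $V$ to vanish.
The remaining symbols give $Y\Xi=0$, where the symmetric matrix $\Xi$ collects the symbols of $(1+\delta_{in})\partial/\partial Y_{in}$.
Symmetric matrices $Y$ of corank $c$ have codimension $c(c+1)/2$, and for each of them the solutions $\Xi$ form a space of dimension $c(c+1)/2$.
Each corank therefore contributes a set of dimension $LE+L(L+1)/2=N$, and $J$ is holonomic.

We now use Theorem 5.1.2 of Ref.~\cite{SST}.
Let $u\neq0$ be a real vector and give $z^\alpha\partial^\beta$ the weight $u\cdot(\beta-\alpha)$.
The theorem states that every holonomic left ideal over $\mathbb{C}$ contains an element whose part of highest weight is a non-zero polynomial in $\sum_ju_jz_j\partial_j$.
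The formal adjoint exchanges left and right ideals, preserves shifts and holonomicity, and maps $\sum_ju_jz_j\partial_j$ to $\vartheta_u-\sum_ju_j$.
This gives an identity $b_u(\vartheta_u)+P'=\sum_aO_aQ_a$ over $\mathbb{C}$, with $b_u$ monic after rescaling.
To obtain one over $K$, apply to all coefficients a $K$-linear map $\mathbb{C}\to K$ which sends $1$ to $1$.
\end{proof}

\subsubsection{Confining the relations to a window}

If $b_u(u\cdot\mu)\neq0$, \cref{lem:b} expresses $I_\mu$ through integrals with smaller $u\cdot\mu$.
It gives no control over the other directions, so the terms can spread sideways when it is iterated.
The next lemma prevents this.
Its first two steps adapt the Gr\"obner-fan technique of Refs.~\cite{ACG,Bahloul}.

\begin{lemma}
\label{lem:window}
There are a bounded polytope
\begin{equation}
  W=\{y\in\R^N:\ u\cdot y\le h_u\ \text{for all }u\in U\},
\end{equation}
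with finite $U\subset\Z^N\setminus\{0\}$ and positive integers $h_u$, and a finite set of operators in $J$, called rules, with the following properties.
Write $F(y)=\{u\in U:u\cdot y=h_u\}$.
\begin{enumerate}[label=\roman*)]
  \item Every integer root of $b_u$, $u\in U$, is smaller than $h_u$.
  \item For all $y\in W$ and $u\in F(y)$ there is a rule $b_u(\vartheta_u)+R'$ such that every shift $\delta$ of $R'$ satisfies
  \begin{equation}
    y+\delta\in W,\qquad F(y+\delta)\subset F(y)\setminus\{u\}.
    \label{eq:inward}
  \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: one Gr\"obner basis for all orders.}
Let $A^h$ be the homogenized Weyl algebra, with a central variable $\eta$ and $\partial_jz_j=z_j\partial_j+\eta^2$.
It is graded by total degree and also by shift, where $\eta$ has shift zero.
Let $J^h$ be the right ideal spanned by the homogeneous elements which lie in $J$ after setting $\eta=1$.

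We consider orders on the monomials $z^\alpha\partial^\beta\eta^k$ which are compatible with the addition of exponents, compare the total degree first, and satisfy $\eta^2\prec z_j\partial_j$ for all $j$.
For these orders the leading monomial $\lm(fg)$ is the commutative product of $\lm(f)$ and $\lm(g)$.
The leading monomials of $J^h$ thus form a monomial ideal in a commutative polynomial ring.
For every order, its number of monomials in a given degree is the dimension of $J^h$ in that degree.
Hence none of these ideals strictly contains another.
Every collection of monomial ideals with this property is finite~\cite{Maclagan}.

For each of these ideals, the monomials outside it form a basis of $A^h/J^h$.
Subtract from each minimal generator its expansion in this basis.
The result is a homogeneous element of $J^h$.
In any order giving this ideal, its leading monomial is that generator, because its other monomials lie outside the ideal.
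Collecting these elements gives a finite set $\mathcal G$ which is a Gr\"obner basis for all the orders considered.

\emph{Step 2: rules at a vertex.}
For $g\in\mathcal G$ let $\Delta_g$ be the convex hull of its shifts, and pick one shift $\delta_g$.
The Minkowski sum
\begin{equation}
  W_0=[-1,1]^N+\sum_{g\in\mathcal G}(\Delta_g-\delta_g)
\end{equation}
is a lattice polytope with the origin in its interior.
Write its facet inequalities as $u\cdot y\le h^0_u$, $u\in U$, with integer vectors $u$ and positive integers $h^0_u$.
For a vertex $v$ let $U_v\subset U$ label the facets through $v$.

Choose a linear form $\omega$ whose only maximum on $W_0$ is $v$.
The maximum of a linear form on a Minkowski sum is the sum of its maxima on the summands.
Therefore $\omega$ is maximal on each $\Delta_g$ at a unique vertex $v_g$, and $v$ is the sum of the $v_g-\delta_g$ and a vertex of the cube.
Every $u'\in U_v$ is maximal at $v$, and for the same reason it is maximal on $\Delta_g$ at $v_g$.
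Hence
\begin{equation}
  u'\cdot(\delta-v_g)\le0\qquad\text{for all }u'\in U_v\text{ and all shifts }\delta\text{ of }g.
  \label{eq:cone}
\end{equation}

Fix $u\in U_v$.
We order monomials by total degree, then by $u\cdot(\beta-\alpha)$, then by $\omega(\beta-\alpha)$, then by $|\alpha|+|\beta|$, and finally lexicographically.
This is one of the orders of step 1, and $\lm(g)$ has shift $v_g$ for all $g\in\mathcal G$.
Let $\NF$ denote the remainder on division by $\mathcal G$.
It is linear and vanishes on $J^h$.
A division step cancels one monomial against the leading term of a product $gm$, with $m$ a monomial.
The shifts of the new monomials differ from that of the cancelled one by $\delta-v_g$, where $\delta$ is a shift of $g$.
By \cref{eq:cone}, division never increases the value of any $u'\in U_v$ on a shift.

Now homogenize the operator of \cref{lem:b} to $p+p'\in J^h$, where $p$ comes from $b_u(\vartheta_u)$ and $p'$ from $P'$.
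Since $p$ has shift zero, all shifts $\delta$ of $\NF(p)$ satisfy $u'\cdot\delta\le0$ for $u'\in U_v$.
Since $\NF(p)=-\NF(p')$, they also satisfy $u\cdot\delta<0$.
Setting $\eta=1$ in $p-\NF(p)$ gives a rule $R_{v,u}=b_u(\vartheta_u)+R'\in J$ with
\begin{equation}
  u\cdot\delta<0,\qquad u'\cdot\delta\le0\quad(u'\in U_v)
  \label{eq:rule}
\end{equation}
for all shifts $\delta$ of $R'$.
There are finitely many pairs $(v,u)$.
Let $\rho\ge0$ bound $u'\cdot\delta$ for all $u'\in U$ and all shifts of all rules.

\emph{Step 3: enlarging the polytope.}
If the facets labeled by a subset $U'\subset U$ have no common point, the continuous function $\max_{u\in U'}(h^0_u-u\cdot y)$ has a positive minimum on $W_0$.
Choose $\epsilon>0$ smaller than all these minima.
For every $y\in W_0$, the facets with $h^0_u-u\cdot y\le\epsilon$ then have a common point and hence a common vertex.

Set $W=\kappa W_0$ and $h_u=\kappa h_u^0$, with a positive integer $\kappa$ so large that i) holds and $\kappa\epsilon\ge\rho$.
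Given $y\in W$, there is a vertex $v$ of $W_0$ such that $U_v$ contains all $u'$ with $h_{u'}-u'\cdot y\le\rho$.
In particular $F(y)\subset U_v$, and for $u\in F(y)$ we take the rule $R_{v,u}$.
Consider how the gaps $h_{u'}-u'\cdot y$ change under $y\to y+\delta$.
For $u'\in U_v$ the gap does not decrease, and for $u'=u$ it increases, by \cref{eq:rule}.
For $u'\notin U_v$ it exceeds $\rho$ and thus stays positive.
This proves \cref{eq:inward}.
\end{proof}

By \cref{eq:local} there is a constant $r_0$ such that every rule, applied at any $\mu\in\Lambda$, follows from IBP equations with seeds in $\Lambda$ within distance $r_0$ of $\mu$.

\subsubsection{Moving the window}

We call a move from $x$ to $x'$ in $\Z^N$ \emph{allowed} if there is no $u\in U$ and no integer root $n$ of $b_u$ with
\begin{equation}
  u\cdot x'<n-h_u\le u\cdot x .
  \label{eq:allowed}
\end{equation}
Every move to $x'=0$ is allowed, because $n-h_u<0$ by \cref{lem:window}.

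\begin{lemma}
\label{lem:move}
Let the move from $x$ to $x'$ be allowed, and let $Z=\Lambda\cap(W+[x',x])$.
Every integral in $Z$ is a linear combination of the integrals in $\Lambda\cap(W+x')$, modulo IBP equations with seeds in $\Lambda$ within distance $r_0$ of $Z$.
The combinations follow from a triangular system with one rule for each point of $Z\setminus(W+x')$.
\end{lemma}

\begin{proof}
Put $x_\tau=x'+\tau(x-x')$.
For $\mu\in Z$ define
\begin{equation}
  \tau(\mu)=\min\{\tau\in[0,1]:\mu\in W+x_\tau\},\qquad
  f(\mu)=\big|F(\mu-x_{\tau(\mu)})\big|.
\end{equation}
We order the finite set $Z$ lexicographically by $(\tau,f)$.
The points with $\tau=0$ are those in $W+x'$.

Suppose $\tau=\tau(\mu)>0$ and let $y=\mu-x_\tau$.
Some $u\in F(y)$ satisfies $u\cdot(x-x')>0$.
Otherwise $y+\epsilon(x-x')$ would lie in $W$ for small $\epsilon>0$, and $\tau$ would not be minimal.
For this $u$ we have $u\cdot\mu-h_u=u\cdot x_\tau$, and so
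\begin{equation}
  u\cdot x'<u\cdot\mu-h_u\le u\cdot x .
\end{equation}
The move is allowed and $u\cdot\mu$ is an integer, hence $b_u(u\cdot\mu)\ne0$.
The rule of \cref{lem:window} for $y$ and $u$, applied at $\mu$, gives
\begin{equation}
  I_\mu=\frac{1}{b_u(u\cdot\mu)}\sum_\delta c_\delta(\mu)\,I_{\mu+\delta}.
  \label{eq:step}
\end{equation}
The $c_\delta$ are polynomials, and $c_\delta(\mu)=0$ unless $\mu+\delta\in\Lambda$.
By \cref{eq:inward} we have $\mu+\delta\in W+x_\tau$.
All points on the right-hand side therefore lie in $Z$ and have $\tau(\mu+\delta)\le\tau(\mu)$.
If equality holds, \cref{eq:inward} gives $f(\mu+\delta)<f(\mu)$.
Thus they all precede $\mu$, and the lemma follows by induction.
\end{proof}

Taking $x'=0$ shows that the finitely many integrals in $\Lambda\cap W$ span $\mathcal V$.

\begin{proof}[Proof of \cref{thm:seed}]
We choose $w_0$ so large that
\begin{enumerate}[label=\alph*)]
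  \item $w_0\ge r_0+\max_{y\in W}\|y\|$,
  \item $w_0\ge\|u\|$ and $w_0\ge|n-h_u|$ for all $u\in U$ and all integer roots $n$ of $b_u$,
  \item the equations with seeds $\mu\in\Lambda$, $\|\mu\|\le w_0$, reduce all integrals in $\Lambda\cap W$.
\end{enumerate}
Condition c) can be met because each of these finitely many integrals is reduced by finitely many equations.
None of the conditions involves $T$.

Let $w\ge w_0$ and orient all edges towards the origin.
By b), two targets in the same group cannot satisfy \cref{eq:allowed}, so the edges of step 2 are allowed moves.
The edges of step 3 end at the origin and are allowed as well.
A target $\nu$ lies in $W+\nu$.
Applying \cref{lem:move} along its path to the origin expresses $I_\nu$ through the integrals in $\Lambda\cap W$.
By a), this only uses seeds in $S_w(T)$.
The seeds in c) also belong to $S_w(T)$ and complete the reduction.

It remains to count the seeds.
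The number of groups is at most a number $q$ depending only on $N$ and $w$.
The tree of one group has length at most $2\lambda(T)$ by the doubling bound, and its edge to the origin has length at most $\lambda(T)$.
There are $|T|\le\lambda(T)+1$ edges in total.
On an edge of length $\ell$, place $\ell+1$ points at unit spacing.
Every seed of this edge is within distance $w+\frac12$ of one of them, so the edge has at most $(\ell+1)(2w+2)^N$ seeds.
Altogether,
\[
  |S_w(T)|\le(2w+2)^N\big((3q+1)\lambda(T)+1\big).\qedhere
\]
\end{proof}

\subsection{Optimal selection}

A selection algorithm discards the equations which are not needed for the targets.
The best conceivable one would search all IBP equations with seeds in $\Lambda$ and return a smallest set which reduces $T$.
We denote the size of this set by $n_{\min}(T)$.

\begin{theorem}
\label{thm:lower}
If all targets are non-vanishing, then
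\begin{equation}
  n_{\min}(T)\ge\frac{\lambda(T)-2\sum_{m\in\mathcal M}\|m\|}{4(N^2+2)} .
  \label{eq:lower}
\end{equation}
Consequently $1+n_{\min}(T)$ and $1+\lambda(T)$ agree up to constant factors, and the seeds $S_{w_0}(T)$ generate $O(1+n_{\min}(T))$ equations.
\end{theorem}

\begin{proof}
Take $n$ equations which reduce $T$.
Let $X$ consist of their seeds, the targets, and the points of $\mathcal M$.
Join two points of $X$ if their distance is at most $2$.

Suppose that the connected component $\Gamma$ of a target $\nu$ contains no point of $\mathcal M$.
Write its reduction as $I_\nu-\sum_mc_mI_m=e_1+e_2$, where $e_1$ combines the equations seeded in $\Gamma$ and $e_2$ the others.
Then
\begin{equation}
  I_\nu-e_1=\sum_mc_mI_m+e_2 .
\end{equation}
The unknowns on the left are within distance $1$ of $\Gamma$, and those on the right are within distance $1$ of $X\setminus\Gamma$.
No unknown has both properties, so both sides are zero.
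Thus $I_\nu=e_1$ vanishes in $\mathcal V$, contrary to the assumption.

Every target is therefore connected to $\mathcal M$.
A target outside $\mathcal M$ must occur in one of the equations, so $|X\setminus\mathcal M|\le n+(N^2+1)n$.
Hence a forest with at most $(N^2+2)n$ edges of length at most $2$ connects all targets to $\mathcal M$.
Joining $\mathcal M$ to the origin and using the doubling bound gives
\begin{equation}
  \lambda(T)\le2\Big(2(N^2+2)n+\sum_{m\in\mathcal M}\|m\|\Big),
\end{equation}
which is \cref{eq:lower}.
The other statements follow from \cref{thm:seed}, since each seed gives $L(L+E)$ equations.
\end{proof}

Selection remains useful after tree seeding, but it can only gain a bounded factor.
The same limit applies to every other way of choosing IBP equations, including learned ones.

\subsection{Numerical sampling}

A small system could still be expensive to solve because of fill-in.
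The triangular form in \cref{lem:move} avoids this.
We count arithmetic operations in the coefficient field, which is the relevant cost for one sample point over a finite field, see \cref{ssec:ff}.

\begin{theorem}
\label{thm:cost}
After a precomputation which does not depend on the targets, the master integral coefficients can be computed
\begin{enumerate}[label=\roman*)]
  \item for all targets in $T$ together with $O(1+\lambda(T))$ operations,
  \item for one target with $\|\nu\|=n\ge2$ with $O(\sqrt n\log^3n)$ operations.
\end{enumerate}
\end{theorem}

The second part uses the baby-step giant-step method for recurrences~\cite{Chudnovsky,BGS}, which Harvey applied to cohomology reductions on hyperelliptic curves~\cite{Harvey}.
It is compatible with \cref{thm:lower} because the equations are never written down one by one.

\begin{proof}
We precompute the rules and the reductions of the integrals in $\Lambda\cap W$.

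For i), we traverse the tree of $S_{w_0}(T)$ outwards from the origin.
On each edge we evaluate \cref{eq:step} in the order of \cref{lem:move}, representing each integral by its $|\mathcal M|$ coefficients.
Each point costs $O(1)$ operations, and an edge of length $\ell$ has $O(1+\ell)$ points.
The sum over the edges is $O(1+\lambda(T))$ as before.

For ii), the hyperplanes $u\cdot x=0$, $u\in U$, divide $\R^N$ into finitely many closed rational cones.
They contain no lines because $U$ spans $\R^N$.
Subdivide them into simplicial cones with integer generators.
Rounding down the coordinates of $\nu$ with respect to the generators of a simplicial cone containing it gives
\begin{equation}
  \nu=n_1a_1+\dots+n_Na_N+a_0,\qquad 0\le n_i=O(n).
\end{equation}
The lattice vectors $a_0,\dots,a_N$ belong to this cone and to a fixed finite set.
We move from $\nu$ to the origin in $N+1$ runs, each of which repeatedly subtracts one vector $a=a_i$.
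The path stays in the cone.
If $u\cdot a>0$, then $u$ is non-negative on the cone, so $u\cdot(x-a)\ge0$ and the first inequality in \cref{eq:allowed} fails.
If $u\cdot a\le0$, the two inequalities are incompatible.
Thus every step $x\to x-a$ is allowed.

For fixed $a$, the order of the points and the choice of rules in \cref{lem:move} depend only on $\mu-x$.
The coefficients of the rules are polynomials in $x$.
Solving this triangular system once, on all lattice points of $W+[x-a,x]$ and with symbolic $x$, gives
\begin{equation}
  q_a(x)\,\vec I(x)=M_a(x)\,\vec I(x-a),\qquad \vec I(x)=(I_{x+y})_{y\in W\cap\Z^N}.
\end{equation}
Here $M_a$ is a polynomial matrix of fixed size and degree, which we precompute.
The polynomial $q_a$ is the product of the pivots $b_u(u\cdot\mu)$ and is non-zero on our path.
By \cref{eq:action}, the rows for points of $\Lambda$ involve only integrals and equations in $\Lambda$.

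A run of $k$ steps from $x$ requires the product $M(0)M(1)\cdots M(k-1)$, where $M(X)=M_a(x-Xa)$, and the analogous product of the $q_a$.
Let $m=\lfloor\sqrt k\rfloor$.
We compute the polynomial matrix $M(X)\cdots M(X+m-1)$ of degree $O(m)$ by binary splitting, and evaluate it at $X=0,m,\dots,(m-1)m$ by fast multipoint evaluation.
With fast polynomial multiplication both take $O(m\log^3m)$ operations for $m\ge2$.
Multiplying the $m$ values and the at most $2m$ remaining factors takes $O(m)$ operations.
The product of the $q_a$ is treated in the same way.
Since there are $N+1$ runs and $k=O(n)$, the claim follows.
\end{proof}

\section{Further remarks}
\label{sec:further}

\subsection{Choosing the width}

\Cref{thm:seed} can be used without computing the window, the rules, or the $b$-functions.
If the master integrals are known, one can proceed as follows:
\begin{enumerate}
  \item Start with $w=1$.
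  \item Generate the equations for $S_w(T)$ and run Gaussian elimination with the master integrals ordered lowest.
  \item If other integrals remain in the result for a target, increase $w$ by one and repeat.
\end{enumerate}
The test in the last step is the one performed by the option \texttt{check\_masters} of \kira{}.
The loop stops at $w_0$ at the latest.
The count in \cref{eq:upper} holds for every $w$, so all attempts together generate $O(1+\lambda(T))$ equations.

\subsection{Trivial sectors, cuts, and extra relations}

A linear identity stays valid when some unknowns are set to zero throughout.
Hence the seeds remain sufficient when trivial sectors are discarded or cuts are imposed.
Symmetries and other extra relations can shrink the basis.
The resulting relations between the old master integrals follow from finitely many equations, which can be added independently of $T$.

The proof of \cref{thm:lower} only uses that an equation has at most $N^2+1$ terms within distance $1$ of its seed.
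It therefore also covers Lorentz-invariance identities, which have the form of \cref{eq:ibp}, and cuts, as long as the targets do not vanish modulo these relations.
It does not cover symmetry relations, which can connect distant lattice points.

\subsection{Finite fields}
\label{ssec:ff}

Apart from a fixed finite set of denominators in the precomputed data, our reductions only divide by the pivots $b_u(n)$ with integers $|n|=O(1+\max_{\nu\in T}\|\nu\|)$.
The pivots which occur are non-zero elements of $K$.
For given targets, the seeds and algorithms therefore work at every finite-field point at which these denominators and pivots are defined and non-zero.

\section{Examples}
\label{sec:examples}

The following results are derived analytically.
They are counts of seeds, not measurements.

\subsection{Tadpole with light-like numerators}

An obvious path for a tube changes one index at a time.
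We show that this is not sufficient in general.
Take
\begin{equation}
  z_1=k^2-m^2,\qquad z_2=k\cdot p_1,\qquad z_3=k\cdot p_2,\qquad p_1^2=p_2^2=0,\qquad p_1\cdot p_2=\sigma,
\end{equation}
with symbolic $d$, $m^2$, and $\sigma$.
The Gram matrix is invertible.
For $H(a,b,c)=I_{a,-b,-c}$ with $b,c\ge0$, the IBP equations read
\begin{equation}
\begin{aligned}
  (\mathrm{i})\quad 0&=(d-2a+b+c)\,H(a,b,c)-2am^2\,H(a+1,b,c),\\
  (\mathrm{ii})\quad 0&=\sigma c\,H(a,b,c-1)-2a\,H(a+1,b+1,c),\\
  (\mathrm{iii})\quad 0&=\sigma b\,H(a,b-1,c)-2a\,H(a+1,b,c+1).
\end{aligned}
\end{equation}
Equation (i) at $(1,j,j)$ and equation (ii) at $(1,j-1,j)$ give
\begin{equation}
  H(1,j,j)=\frac{j\,m^2\sigma}{d-2+2j}\,H(1,j-1,j-1).
\end{equation}
Thus $2n$ equations in a straight tube of width $1$ reduce $H(1,n,n)$ to a non-zero multiple of the tadpole $H(1,0,0)$.

Now take the seeds within distance $w$ of any path with $\ell$ axis-parallel pieces.
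For $1\le j\le n$, let $X_j$ be the set of all $H(a,i,i)$ with $i\ge j$.
The only equations with terms both inside and outside $X_j$ are (ii) at $(a,j-1,j)$ and (iii) at $(a,j,j-1)$.
If none of them is seeded, we can solve the system by giving the integrals in $X_j$ their true values and setting all others to zero.
In this solution the tadpole is zero and the target is not, so the system does not reduce the target.

For each $j$, the path must therefore contain a point with both $b$ and $c$ in $[j-w-1,j+w]$.
An axis-parallel piece keeps $b$ or $c$ fixed and can serve at most $2w+2$ values of $j$.
A successful reduction requires
\begin{equation}
  \ell\,(2w+2)\ge n .
\end{equation}
With a bounded number of such pieces, the width has to grow linearly with the rank.
This does not conflict with Ref.~\cite{Tube}, which studies other families.

\subsection{Double-box, double-pentagon, and tennis-court topologies}

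Consider one top-level sector with $t$ lines and $n=N-t$ irreducible numerators.
Let $T$ contain all its integrals with rank at most $\smax$ and at most $\dmax$ dots.
The set $T\cup\{0\}$ is connected by steps of length $1$, so
\begin{equation}
  \lambda(T)=|T|=\binom{\smax+n}{n}\binom{\dmax+t}{t}.
\end{equation}
By \cref{thm:seed}, a bounded number of seeds per target suffices, with all subsectors included.
All edges lie in the convex hull of $T\cup\{0\}$.
Every seed therefore obeys
\begin{equation}
  -w\le\mu_j\le\dmax+1+w\qquad\text{for each line $j$ of the top-level sector.}
  \label{eq:simple}
\end{equation}
In particular, a line which is removed in a subsector is needed in the numerator only up to a power that does not grow with $\smax$.

For comparison, the benchmarks of Ref.~\cite{Kira3} use \cref{eq:kira} with $l\le t-\smax+1$.
A non-trivial subsector with $t'$ lines then receives all seeds without dots up to rank $\smax-(t-t')$.
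Their number is $\binom{\smax+n}{N-t'}$, which grows like $\smax^{N-t'}$.

Finally, let $T$ contain only the top-level integrals without dots and of rank exactly $\smax\ge1$, with $n\ge2$.
They are connected by steps of length $1$ which move one power between two numerators.
Hence $\lambda(T)\le|T|+\smax=O(\smax^{n-1})$.
A separate straight tube for each target would fill the whole simplex of lower ranks, with order $\smax^n$ seeds.
The tree saves one more power of the rank.

\Cref{tab:scaling} lists the exponents for three benchmark families of Ref.~\cite{Kira3}.
For \kira{} we count the seeds of one sunrise sector with $t'=L+1$ lines.
By \cref{thm:lower}, the exponents for tree seeding cannot be lowered if the targets are non-vanishing.

\begin{table}[ht]
  \centering
  \caption{Exponent of $\smax$ in the number of seeds generated for top-level targets without dots.}
  \label{tab:scaling}
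  \begin{tabular}{lcccccc}
    \toprule
    & & & \kira{} & \multicolumn{3}{c}{tree seeding}\\
    \cmidrule(lr){5-7}
    family & $N$ & $t$ & & all $s\le\smax$ & all $s=\smax$ & one target\\
    \midrule
    double box      & 9  & 7  & $\ge6$  & 2 & 1 & 1\\
    double pentagon & 11 & 8  & $\ge8$  & 3 & 2 & 1\\
    tennis court    & 15 & 10 & $\ge11$ & 5 & 4 & 1\\
    \bottomrule
  \end{tabular}
\end{table}

\section{Conclusions}
\label{sec:conclusions}

We proved that seeds within a fixed distance of a tree reduce any finite set of targets, in every integral family with an invertible external Gram matrix.
For non-vanishing targets, no choice of IBP equations is smaller by more than a constant factor.
This lowers the power of the rank in the seeding of \kira{}, establishes the linear scaling of tube seeding at all loop orders, and extends it to the optimal scaling for arbitrary target sets.
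After a precomputation, the number of field operations is linear in the length of the tree, and for one integral it grows only like the square root of the indices, up to logarithms.

The main open problem is the size of the constants.
Our window comes from a universal Gr\"obner basis and may be very large, and the grouping of the targets uses many more hyperplanes than the proof needs.
The theorems therefore do not say at which rank tree seeding overtakes existing programs.
The thin tubes found in Ref.~\cite{Tube} suggest that small widths suffice for realistic families.
A natural first test is to add the restriction of \cref{eq:simple} to an existing seeding routine.
It would also be useful to bound $w_0$ in terms of the graph and to construct small windows directly by linear algebra.

\end{document}
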